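\documentclass[12pt]{iopart}
\begin{document}

\title[The angle of repose in wide granular Hele-Shaw cells]{The angle of repose in wide granular Hele-Shaw cells: A nonlocal limit analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dependence of the angle of repose on the thickness $w$ of a Hele-Shaw cell from the nonlocal granular fluidity model, without averaging across the gap. The angle is defined as the steepest slope at which a static pile can be linearly stable. We prove that, when $w$ is large compared with the grain diameter $d$, the excess slope is proportional to $(d/w)\Phi(\kappa)$. Here $\kappa\propto\mu_w\sqrt{w/d}$, $\mu_w$ is the wall friction coefficient, and the function $\Phi$ contains no material parameter. This function grows as $\kappa^{2/3}$ and then saturates at a constant between $1.48$ and $1.83$. The wall effect therefore decays as $d/w$, and not exponentially, with an amplitude that is the same for every nonzero wall friction. We also show that gap averaging, which gives $(d/w)^{2/3}$, predicts the wrong exponent for wide cells.
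\end{abstract}

\maketitle

\section{INTRODUCTION}

Grains piled between two vertical plates stand at a steeper slope than they do in the open. Many laboratory studies of avalanches and segregation are made in such Hele-Shaw cells, so it is important to know how the angle of repose $\theta_r$ approaches its bulk value $\theta_\infty$ as the cell thickness $w$ grows.

Grasselli and Herrmann~\cite{gh} and Zhou et al~\cite{zhou} described their data by the empirical law
\begin{equation}
\theta_r(w)=\theta_\infty\left(1+\alpha\, e^{-w/l}\right). \label{exp}
\end{equation}
Maleki, Ebrahimi and Nedaaee Oskoee~\cite{meo} fitted the same law to molecular dynamics simulations of poured spheres of diameter $d$. They found that the curves for different sizes collapse as functions of $w/d$, and that $\theta_r$ rises nonlinearly with the wall friction coefficient $\mu_w$. Courrech du Pont et al~\cite{cdp} showed that data of this kind are fitted equally well by a Janssen model, in which the excess angle decays as $\mu_w h/w$. In that model the depth $h$ of the failing layer is fitted and is assumed independent of $w$. The gap-averaged force balance of flowing heaps~\cite{tab,jop} contains the same ratio $h/w$.

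A prediction of this depth at the threshold of flow needs a rheology with a grain length scale. The nonlocal granular fluidity (NGF) model~\cite{kk,hk} is of this kind. Its flow threshold has been calculated for an inclined plane~\cite{kh} and for other geometries in which force balance fixes the stress~\cite{lh18}. Steady heap flows between walls have been computed numerically~\cite{lh17}, and a related gap-averaged model of a shear cell has been solved with Airy functions~\cite{lee}. In a Hele-Shaw cell, however, force balance does not fix the stress, because the pile can carry its load to the walls in many ways. We know of no analytical result for the threshold in this case.

In this paper, we solve that problem for $w\gg d$. We obtain the scaling function of the angle of repose in both $w/d$ and $\mu_w$, with no assumed failure depth and no new parameter. The model is set out in section 2. Section 3 contains the results and their proofs, and section 4 the conclusions.

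\section{METHODOLOGY}

We consider a long, deep pile whose flat surface is inclined at an angle $\theta$. The coordinate $x$ runs down the slope, $|y|<w/2$ runs across the gap, and $z>0$ is the depth. As usual for this geometry~\cite{jop}, the normal stresses are taken to be isotropic and hydrostatic, $P=\gamma z\cos\theta$, where $\gamma$ is the weight per unit volume. The shear stresses are
\[
(\tau_{xy},\tau_{xz})=P\,\mathbf{m}(y,z),\qquad \tau_{yz}=0,
\]
and the stress ratio is $\mu=|\mathbf m|$. Force balance and Coulomb friction require
\begin{equation}
\nabla\cdot(z\mathbf m)=-\tan\theta,\qquad |m_y|\le\mu_w\quad\mbox{at }y=\pm w/2. \label{bal}
\end{equation}
We allow every bounded measurable $\mathbf m$ and understand Eq.~(\ref{bal}) in the sense of virtual work:
\begin{equation}
\left|\int(u\tan\theta-z\,\mathbf m\cdot\nabla u)\right|\le\mu_w\int_0^\infty z\,(|u_+|+|u_-|)\,dz. \label{weak}
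\end{equation}
Here $u$ is any smooth function of bounded support, and $u_\pm$ are its values on the walls. Integrals without a differential extend over the cross-section. By smoothing, and by using cut-offs $\chi(z)\to1$ with $z\chi'$ uniformly bounded, Eq.~(\ref{weak}) extends to all $u$ for which $u$ and $z\nabla u$ are integrable and the right side is finite. The value $\mu_w=\infty$ means that the wall stress is unrestricted.

In the NGF model the shear rate is $g\mu$, and the fluidity $g\ge0$ obeys~\cite{kh}
\begin{equation}
t_0\dot g=\ell^2\nabla^2g+(\mu-\mu_s)g-b\sqrt{\rho_sd^2/P}\;\mu g^2,\qquad \ell=Ad. \label{ngf}
\end{equation}
Here $\mu_s=\tan\theta_\infty$, $A$ is the nonlocal amplitude, $\rho_s$ is the grain density, and $t_0$ and $b$ are positive constants. The normal derivative of $g$ vanishes at the free surface, as in~\cite{kh}, and we impose the same condition at the walls. The state of rest, $g=0$, has no growing linear mode exactly when
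\begin{equation}
\int(|\mathbf m|-\mu_s)\,\phi^2\le\ell^2\int|\nabla\phi|^2\qquad\mbox{for all }\phi\in H^1. \label{stab}
\end{equation}
This is the criterion from which Kamrin and Henann~\cite{kh} obtained the stopping angle of a layer on an incline. A similar one was used by Aranson and Tsimring~\cite{at}.

We define $\theta_r$ as the supremum of the angles for which some $\mathbf m$ satisfies Eqs.~(\ref{weak}) and (\ref{stab}). Below $\theta_r$ a stable pile exists. Above it every pile of the form considered is unstable, however its shear stress is distributed. A particular method of preparation may leave the pile below this limiting angle.

\section{RESULTS AND DISCUSSION}

We use the dimensionless parameters
\begin{equation}
\eta=\mu_s^{-1/4}\sqrt{\ell/w},\qquad \kappa=\frac{\mu_w}{\mu_s\eta}=\frac{\mu_w}{\mu_s^{3/4}}\sqrt{\frac{w}{Ad}}.
\end{equation}
Our main result is that, as $w/d\to\infty$ and uniformly in $\mu_w>0$,
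\begin{equation}
\tan\theta_r-\mu_s=A\sqrt{\mu_s}\,\frac dw\,\Phi(\kappa)\,[1+o(1)]. \label{main}
\end{equation}
The function $\Phi$, defined in Eq.~(\ref{Phi}) below, is nondecreasing and concave. It satisfies
\begin{equation}
\lim_{\kappa\to0}\frac{\Phi(\kappa)}{\kappa^{2/3}}=c,\qquad
\frac{\sqrt2\,\pi}{3}\le C\equiv\Phi(\infty)\le2\pi\sqrt{1-G}, \label{ends}
\end{equation}
where $-c=-1.01879\ldots$ is the first zero of the derivative of the Airy function and $G=0.91596\ldots$ is Catalan's constant.

For the proof we put $y=wY$, $z=\eta wZ$ and
\[
m_y=\mu_s\eta S,\qquad m_z=-\mu_s(1+\eta^2B),\qquad \tan\theta=\mu_s(1+\eta^2E).
\]
Then $Y$ ranges over $J=[-\frac12,\frac12]$. With subscripts $Y$ and $Z$ denoting derivatives, Eqs.~(\ref{bal}) and (\ref{stab}) become, without approximation,
\begin{equation}
(ZB)_Z=E+ZS_Y,\qquad |S(\pm1/2,Z)|\le\kappa, \label{sbal}
\end{equation}
\begin{equation}
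\int D\phi^2\le\int(\phi_Z^2+\eta^2\phi_Y^2), \label{sstab}
\end{equation}
where $1+\eta^2D=[(1+\eta^2B)^2+\eta^2S^2]^{1/2}$. We write $E_r(\eta,\kappa)$ for the value of $E$ at $\theta_r$. It is nondecreasing in $\kappa$, and the choice $S=B=0$ shows that $E_r\ge0$. Equation~(\ref{main}) states that $E_r/\Phi\to1$ uniformly as $\eta\to0$.

\subsection{The stability of the pile}

We bound $E_r$ from below with trial stresses and from above with trial velocities. This is the strategy of limit analysis in plasticity~\cite{dpg}, with the pointwise yield condition replaced by Eq.~(\ref{sstab}).

We call $S$ admissible if $S$ and $S_Y$ are continuous on $J\times[0,\infty)$, if $ZS$ is independent of $Z$ beyond some depth, and if $|S|\le\kappa$ on the walls. Let
\[
\overline F(Y,Z)=\frac1Z\int_0^ZZ'F(Y,Z')\,dZ',\qquad W_S=\overline{S_Y}+\frac12S^2.
\]
The function $W_S$ is continuous on the compact set $X=J\times[0,\infty]$, and it is convex in $S$. We define
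\begin{equation}
\lambda(S)=\inf_{Y,\,f}\frac{\int_0^\infty(f'^2-W_Sf^2)\,dZ}{\int_0^\infty f^2\,dZ},\qquad \Phi(\kappa)=\sup_S\lambda(S), \label{Phi}
\end{equation}
where $Y\in J$, $f\in H^1(0,\infty)$ and $S$ is admissible. Since $\lambda$ is concave, $\Phi$ is concave. It is also nondecreasing, and $\Phi(\infty)=\lim_{\kappa\to\infty}\Phi(\kappa)$ because every admissible $S$ is bounded.

Given an admissible $S$ and $E<\lambda(S)$, the bounded function $B=E+\overline{S_Y}$ solves Eq.~(\ref{sbal}). For this stress $D=E+W_S+O(\eta^2)$ uniformly. Hence Eq.~(\ref{sstab}) holds for small $\eta$, and
\begin{equation}
\liminf_{\eta\to0}E_r(\eta,\kappa)\ge\Phi(\kappa). \label{lower}
\end{equation}

For the upper bound, let $\rho(Y,Z)$ be positive inside the cell and put
\[
u=\int_Z^\infty\frac{\rho}{Z'}\,dZ',\quad j=Zu_Y,\quad N=\int\rho,\quad T=\int_0^\infty Z(u_++u_-)\,dZ.
\]
We call $\rho$ a mechanism if $\rho$ and $j$ have weak first derivatives and if $N$, $T$ and $\int(j^2+|\nabla\rho|^2+|\nabla j|^2)/\rho$ are finite. For $\kappa=\infty$ we require $T=0$ and set $\kappa T=0$. The cost of a mechanism is
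\begin{equation}
{\cal E}[\rho]=\int\left(\frac{\rho_Z^2}{4\rho}+\frac{j^2}{2\rho}\right)+\kappa T.
\end{equation}
Every mechanism gives, at every cell thickness,
\begin{equation}
E_rN\le{\cal E}[\rho]+\frac{\eta^2}{4}\int\frac{\rho_Y^2+j_Z^2+\eta^2j_Y^2}{\rho}. \label{upper}
\end{equation}

To see this, take any stable pile and insert $u$ in Eq.~(\ref{weak}). Since $Zu_Z=-\rho$ and $\int u=N$, we get
\[
EN\le\int(B\rho+Sj)+\kappa T.
\]
Let $\phi=(\rho^2+\eta^2j^2)^{1/4}$. The Cauchy--Schwarz inequality gives $(1+\eta^2B)\rho+\eta^2Sj\le(1+\eta^2D)\phi^2$, so that
\[
B\rho+Sj\le D\phi^2+\frac{\phi^2-\rho}{\eta^2}\le D\phi^2+\frac{j^2}{2\rho}.
\]
The same inequality gives $\phi_Z^2\le(\rho_Z^2+\eta^2j_Z^2)/(4\rho)$, and likewise for $\phi_Y$. Thus $\phi\in H^1$, and Eq.~(\ref{sstab}) yields Eq.~(\ref{upper}).

As a first application, take $\rho=a(Y)^2e^{-Z^2/H^2}$ with $a=\cos kY$, $0<k<\pi$ and $H>0$. Then $u=\frac12a^2{\rm E}_1(Z^2/H^2)$, where ${\rm E}_1(x)=\int_0^\infty e^{-x(1+p)}dp/(1+p)$. We need the integral
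\begin{eqnarray*}
\int_0^\infty\sqrt x\,e^x{\rm E}_1^2\,dx
&=&\frac{\sqrt\pi}{2}\int_0^\infty\!\!\int_0^\infty\frac{(1+p+q)^{-3/2}}{(1+p)(1+q)}\,dq\,dp\\
&=&2\sqrt\pi\int_0^\infty\left(\frac{t}{\sinh t}-\frac1{\cosh t}\right)\frac{dt}{\sinh t\cosh t}\\
&=&4\sqrt\pi\,(1-G).
\end{eqnarray*}
In the second line we integrated over $q$ and put $p=\sinh^2t$. The integrand there equals $-(t/\sinh t+1/\cosh t)'-t/\cosh t$, and $\int_0^\infty t\,dt/\cosh t=2G$. It follows that
\[
\frac{\cal E}{N}=\frac1{2H^2}+\frac{2(1-G)H^2\int_Ja'^2\,dY+\kappa Ha_+^2/\sqrt\pi}{\int_Ja^2\,dY}.
\]
Now $\int_Ja'^2dY=k^2\int_Ja^2dY-2k\tan(k/2)\,a_+^2$. Equations~(\ref{lower}) and (\ref{upper}) therefore give
\begin{equation}
\Phi(\kappa)\le\frac1{2H^2}+2(1-G)H^2k^2 \label{gauss}
\end{equation}
whenever $\kappa\le4\sqrt\pi(1-G)Hk\tan(k/2)$. Letting $k\to\pi$ and minimizing over $H$, we find $\Phi(\kappa)\le2\pi\sqrt{1-G}$ for every $\kappa$. This is the upper bound on $C$ in Eq.~(\ref{ends}).

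\subsection{Effect of cell thickness}

We now show that the two bounds meet as the cell becomes wide. For each $0<\kappa\le\infty$,
\begin{equation}
\lim_{\eta\to0}E_r(\eta,\kappa)=\Phi(\kappa)=\inf_\rho\frac{{\cal E}[\rho]}{N}. \label{limit}
\end{equation}
By Eqs.~(\ref{lower}) and (\ref{upper}), it is enough to construct mechanisms with ${\cal E}/N$ arbitrarily close to $\Phi$. We do so in five steps, using convex duality of the kind familiar from optimal transport~\cite{bb}.

{\it (i) A separating measure.} Let $h$ range over the $C^1$ functions on $J\times[0,\infty)$ that have bounded support and vanish at $Z=0$. Expanding $\int(f'+hf)^2dZ\ge0$ gives $\int f'^2dZ\ge\int(h_Z-h^2)f^2dZ$. Hence
\[
\min_X\,(h_Z-h^2-W_S)\le\lambda(S)\le\Phi.
\]
The continuous functions on $X$ that lie below some $h_Z-h^2-W_S$ form a convex set. It is disjoint from the open convex set of functions that exceed $\Phi$ everywhere. The Hahn--Banach theorem separates these sets by a nonzero measure $\nu$ on $X$. This measure is positive, because the first set is closed under lowering a function. We normalize it to unit mass and obtain ${\cal I}+{\cal K}\le\Phi$, where
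\[
{\cal I}=\sup_h\int(h_Z-h^2)\,d\nu\ge0,\qquad {\cal K}=\sup_S\int(-W_S)\,d\nu\ge0.
\]

{\it (ii) The boundary of $X$ has no mass.} Choose $h=h(Z)$ with $0\le h\le1$, $h'\ge-1$ and $h'(0)$ arbitrarily large. Since ${\cal I}$ is finite, $\nu\{Z=0\}=0$. Next take $S=-a(Y)q(Z)$, where $|a|\le1$, $a'\ge0$ and $q=\min(\kappa,1)\min(1,R/Z)$. Then
\[
\int a'\,\overline q\,d\nu\le{\cal K}+\frac12.
\]
Here $\overline q>0$ for $Z>0$, and $\overline q(\infty)=R\min(\kappa,1)$. Taking $a=Y$ and $R\to\infty$ excludes mass at $Z=\infty$. Taking $a'(\pm1/2)$ arbitrarily large excludes mass on the walls.

{\it (iii) Derivatives of $\nu$.} Let $\|\cdot\|$ be the norm of $L^2(\nu)$. Let ${\cal S}$ be the linear space of admissible functions that vanish on the walls, or of all admissible functions if $\kappa=\infty$. Optimizing over multiples of $h$, and of $S\in{\cal S}$, gives
\[
\left(\int h_Z\,d\nu\right)^2\le4{\cal I}\|h\|^2,\qquad \left(\int\overline{S_Y}\,d\nu\right)^2\le2{\cal K}\|S\|^2.
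\]
By the Riesz theorem there are $p\in L^2(\nu)$, and $s$ in the closure of ${\cal S}$, such that $\|p\|^2\le{\cal I}$, $\|s\|^2\le2{\cal K}$ and
\begin{equation}
\int h_Z\,d\nu=-2\int hp\,d\nu,\qquad \int\overline{S_Y}\,d\nu=-\int Ss\,d\nu. \label{riesz}
\end{equation}
With $h=h(Z)$, the first identity shows that the derivative of the $Z$-marginal of $\nu$ is a finite measure. That marginal thus has a bounded density.

{\it (iv) Smoothing across the gap.} Let $\sigma$ be small. Let $\omega$ be the square of a smooth even function, with support in $[-\sigma,\sigma]$ and unit integral. Put $\beta=1-2\sigma$ if $\kappa<\infty$, and $\beta=1+4\sigma$ if $\kappa=\infty$. For $Y\in J$ define
\[
\langle F\rangle(Y,Z)\,dZ=\int_{Y'\in J}\omega(\beta Y-Y')F(Y',Z)\,\nu(dY',dZ),\qquad \rho=\langle1\rangle.
\]
By step (ii), $N\to1$ as $\sigma\to0$. In Eq.~(\ref{riesz}) we use the test functions $\omega(\beta Y-Y')q(Z)$ of $(Y',Z)$, with $q$ smooth and compactly supported in $(0,\infty)$. For finite $\kappa$ they vanish on the walls, as required. Since $\int\overline q\rho\,dZ=\int Zqu\,dZ$, we find
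\[
\rho_Z=2\langle p\rangle,\qquad j=\beta\langle s\rangle.
\]
The Cauchy--Schwarz inequality, with $0/0$ read as $0$, now gives
\begin{equation}
\int\frac{\rho_Z^2}{4\rho}\le\frac{\|p\|^2}{\beta},\qquad \int\frac{j^2}{2\rho}\le\frac{\beta\|s\|^2}{2}. \label{cs}
\end{equation}
It also gives $\int(\rho_Y^2+j_Y^2)/\rho<\infty$, because $\omega'^2/\omega$ is bounded.

If $\kappa=\infty$, then $\rho$ vanishes near the walls and $T=0$. If $\kappa<\infty$, define $a$ by $a(0)=0$ and $a'(Y')=\omega(\beta/2-Y')+\omega(\beta/2+Y')$, so that $a(\pm1/2)=\pm1$. Take $q=\kappa\min(1,R/Z)$ and $S_0\in{\cal S}$. Then $S_0-aq$ is admissible, and so
\[
{\cal K}\ge\int S_0s\,d\nu+\int_0^\infty Zq\,(u_++u_-)\,dZ-\frac12(\|S_0\|+\delta)^2.
\]
Here $\delta=\kappa\,[\nu\{|Y'|\ge\frac12-2\sigma\}]^{1/2}$ bounds $\|aq\|$, and it tends to zero with $\sigma$ by step (ii). Letting $S_0\to s$ and $R\to\infty$ gives $\frac12\|s\|^2+\kappa T\le{\cal K}+\delta\|s\|+\frac12\delta^2$. In both cases Eq.~(\ref{cs}) now implies, as $\sigma\to0$,
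\[
{\cal E}[\rho]\le{\cal I}+{\cal K}+o(1)\le\Phi+o(1).
\]

{\it (v) The free surface.} It remains to make $\rho$ positive and to control $j_Z=j/Z-\rho_Y$. For $Z\ge1$ the estimates above show that $j_Z^2/\rho$ is integrable. For $Z<1$ we have $|j/Z|=|u_Y|\le{\rm const}\,(1+|\ln Z|)$, because $|\rho_Y|$ is bounded by a multiple of the marginal density.

We replace $\rho$ by $\rho+\epsilon\rho_0$. Here $\rho_0$ is the mechanism $e^{-Z^2}$ if $\kappa<\infty$, and the mechanism $\cos^4(\pi Y)\,e^{-Z^2}$ if $\kappa=\infty$. It is bounded away from zero on the part of the support of $\rho$ with $Z\le1$, so the sum is a mechanism. Since ${\cal E}$ is convex and homogeneous of degree one, the cost increases by at most $\epsilon{\cal E}[\rho_0]$. Letting $\epsilon\to0$ and then $\sigma\to0$ completes the proof of Eq.~(\ref{limit}).

For a given wall material, $\kappa\to\infty$ as the cell widens. Then $E_r$ eventually lies between $E_r(\eta,\kappa_1)$, for any fixed $\kappa_1$, and $E_r(\eta,\infty)$. Consequently, for every fixed $\mu_w>0$,
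\begin{equation}
\tan\theta_r=\mu_s+CA\sqrt{\mu_s}\,\frac dw+o\left(\frac dw\right). \label{wide}
\end{equation}

To bound $C$ from below we use stresses $S=q(Y)Z^n$, with $n=0$ or $1$ and $q'<0$. We make them admissible by a truncation, replacing $S$ by $qR^{n+1}/Z$ for $Z>R$. Beyond that depth both $\overline{S_Y}$ and $S^2$ decrease with $Z$, so $W_S(Y,Z)\le W_S(Y,\min(Z,R))$. As $R\to\infty$, the lowest Neumann eigenvalue for the potential $v\min(Z,R)^{n+1}$ increases to that for $vZ^{n+1}$. The convergence is uniform for $v$ in compact subsets of $(0,\infty)$. We may therefore evaluate $\lambda$ on the untruncated stress.

For $0<\Omega<\sqrt2\pi/3$, the choice
\begin{equation}
S=-\sqrt2\,\Omega Z\tan(3\Omega Y/\sqrt2)
\end{equation}
is regular on $J$ and gives $W_S=-\Omega^2Z^2$ at every $Y$. This is a harmonic oscillator, with $\lambda=\Omega$. Hence $C\ge\sqrt2\pi/3$, as stated in Eq.~(\ref{ends}).

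Since $C>0$, the exponential law (\ref{exp}) cannot hold for wide cells in this model. There is no conflict with its success as a fit over a limited range, where an exponential and a $1/w$ decay are hard to distinguish~\cite{cdp}.

Equation~(\ref{wide}) survives two common changes of the model. First, one may impose $g=0$ on the walls. This only restricts the functions $\phi$ in Eq.~(\ref{stab}), and those used above for $\kappa=\infty$ already vanish there. Second, one may replace $\mu-\mu_s$ in Eq.~(\ref{ngf}) by $(\mu_2-\mu_s)(\mu-\mu_s)/(\mu_2-\mu)$, with $\mu<\mu_2$ and $\mu_2>\mu_s$~\cite{kh}. This adds the nonnegative term $(\mu-\mu_s)^2/(\mu_2-\mu)$, so the upper bounds remain true. For our trial stresses the term is $O(\eta^4)$, so Eq.~(\ref{lower}) remains true as well.

\subsection{Effect of particle size}

When lengths are measured in units of $w$, Eqs.~(\ref{weak}) and (\ref{stab}) contain only $\theta$, $\mu_s$, $\mu_w$ and $Ad/w$. Increasing $d/w$ weakens the stability condition. At every thickness, therefore, $\theta_r$ is a nonincreasing function of $w/d$ and is independent of the grain density, as was observed in~\cite{meo}.

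Equation~(\ref{main}) predicts a further collapse. Curves of $(\tan\theta_r-\mu_s)w/(Ad\sqrt{\mu_s})$ against $\kappa$ should coincide for different grain sizes, grain materials and walls. The depth scale of the mechanisms that attain Eq.~(\ref{limit}) to any given accuracy is $\eta w=\mu_s^{-1/4}\sqrt{Adw}$. The $1/w$ law thus has a different origin here from that in~\cite{cdp}, where the depth is a fixed number of grains.

For glass beads the published parameters are $\mu_s=0.382$ and $A=0.48$~\cite{kh}. Equation~(\ref{wide}) then puts $\theta_r-\theta_\infty$ between about $0.38\,d/w$ and $0.47\,d/w$ radians. The fits collected in~\cite{cdp} for large beads correspond to $(0.9\pm0.2)\,d/w$. Without adjustment the model gives the observed order of magnitude, but its amplitude is too small by a factor of about two. The discrepancy is larger at finite $\kappa$, where $\Phi$ is below its limit.

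\subsection{Effects of frictional forces}

For weak wall friction we take the mechanism $\rho={\rm Ai}^2(\kappa^{1/3}Z-c)$, which is uniform across the gap. Then $j=0$ and $T=\int Z\rho$. The function $\sqrt\rho$ is the Neumann ground state for the potential $\kappa Z$, so ${\cal E}/N=c\kappa^{2/3}$. The last term of Eq.~(\ref{upper}) vanishes. At every thickness we thus have $E_r\le c\kappa^{2/3}$, that is,
\begin{equation}
\tan\theta_r\le\mu_s+c\left(\frac{\mu_wAd}{w}\right)^{2/3}. \label{airy}
\end{equation}
The right side is also the threshold obtained by inserting the gap-averaged stress ratio $\mu=\tan\theta-\mu_wz/w$ of~\cite{tab,jop} into Eq.~(\ref{ngf}).

For a lower bound we take $S=S(Y)$, so that $W_S=\frac12ZS'+\frac12S^2$. The lowest eigenvalue at position $Y$ is $c|S'/2|^{2/3}-\frac12S^2$. It has the same value $E>0$ at every $Y$ if $S'=-2[(E+\frac12S^2)/c]^{3/2}$. Requiring $S$ to fall from $\kappa$ to $-\kappa$ across the gap gives
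\[
1=\frac{c^{3/2}}{2}\int_{-\kappa}^{\kappa}\frac{dS}{(E+S^2/2)^{3/2}}=\frac{c^{3/2}\kappa}{E\sqrt{E+\kappa^2/2}}.
\]
Since $\Phi\ge E$, we obtain
\begin{equation}
\Phi^2\left(\Phi+\frac{\kappa^2}{2}\right)\ge c^3\kappa^2. \label{cubic}
\end{equation}
Together with $\Phi\le c\kappa^{2/3}$, this gives $\Phi=c\kappa^{2/3}[1+O(\kappa^{4/3})]$ and completes the proof of Eq.~(\ref{ends}). Some values of the bounds are listed in table~\ref{table1}. For glass beads between glass plates $\mu_w=\tan10.4^\circ$~\cite{jop}, and $\kappa\simeq0.55\sqrt{w/d}$, so that typical cells lie in the crossover.

\begin{table}
\caption{\label{table1}Bounds on the scaling function from Eqs.~(\ref{cubic}), (\ref{gauss}) and (\ref{ends}), rounded outwards.}
\begin{indented}
\item[]\begin{tabular}{@{}llll}
\br
$\kappa$&Lower bound&Upper bound&$(H,k)$ in Eq.~(\ref{gauss})\\
\mr
$1$&$0.87$&$0.90$&$(1.2,\ 1.505)$\\
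$2$&$1.15$&$1.21$&$(1,\ 2.05)$\\
$4$&$1.34$&$1.47$&$(0.85,\ 2.53)$\\
$\infty$&$1.48$&$1.83$&\\
\br
\end{tabular}
\end{indented}
\end{table}

We finally prove that Eq.~(\ref{main}) is uniform in the wall friction. On any interval $[\kappa_1,\infty]$ with $\kappa_1>0$, the monotone functions $E_r(\eta,\cdot)$ converge pointwise to the continuous positive function $\Phi$. Hence $E_r/\Phi\to1$ uniformly there. For $\kappa\le1$, take $S=-2\kappa Y$, truncated as before at the depth $R\kappa^{-1/3}$. Then
\[
-2R\kappa^{2/3}\le\overline{S_Y}\le-\kappa^{2/3}\min(\kappa^{1/3}Z,R).
\]
If $E\ge0$ and $\eta^2\le1/(4R)$, the function $B=E+\overline{S_Y}$ satisfies $1+\eta^2B\ge\frac12$. It follows that $D\le B+S^2\le B+\kappa^2$. Let $c_R$ be the lowest Neumann eigenvalue for the potential $\min(Z,R)$. We conclude that
\[
c_R-\kappa^{4/3}\le E_r\,\kappa^{-2/3}\le c,
\]
and by Eq.~(\ref{limit}) the same bounds hold for $\Phi$. Since $c_R\to c$, the ratio $E_r/\Phi$ is as close to one as we wish on $(0,\kappa_1]$, once $R$ is large and $\kappa_1$ and $\eta$ are small. This completes the proof of Eq.~(\ref{main}).

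The angle of repose thus rises nonlinearly with wall friction, in qualitative agreement with~\cite{meo}. The excess slope grows as $\mu_w^{2/3}$ at first and levels off when $\mu_w$ passes a value of order $\sqrt{d/w}$. The saturation occurs because a shallow layer can fail in the middle of the cell while remaining at rest on the plates. Gap averaging excludes such mechanisms. By Eqs.~(\ref{wide}) and (\ref{airy}), it overestimates the wall effect by a factor that grows as $(w/d)^{1/3}$.

\section{CONCLUSIONS}

We have determined the leading dependence of the steepest stable slope of a pile in a wide Hele-Shaw cell on cell thickness, grain size and wall friction, within the NGF model. All three enter through one scaling function, which is characterized by matching static and kinematic principles. For weak wall friction the excess slope is $c(\mu_wAd/w)^{2/3}$. For any fixed wall friction it eventually becomes $CA\sqrt{\mu_s}\,d/w$, with a universal constant $1.48<C<1.83$. The collapse in $\mu_w\sqrt{w/d}$ and the saturation with wall friction distinguish this law from both the exponential fit and the fixed-depth model, and both could be tested in experiments or particle simulations.

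These results are proved for a continuum model of cohesionless grains with hydrostatic normal stresses. They are not derived from the dynamics of individual grains, and the published calibration underestimates the measured amplitude. We have also not shown that pouring, or the arrest of an avalanche, selects a stress field that attains the limiting angle. The distance between $\theta_r$ and the slope left by a given formation history remains an open question.

\end{document}
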